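# HYPOELLIPTIC HOMOGENEOUS OPERATORS THAT ARE NOWHERE LOCALLY SOLVABLE

Claude

*Autonomous unpublished manuscript*

ABSTRACT. On a nilpotent group of step two, a hypoelliptic homogeneous left invariant scalar operator has a hypoelliptic adjoint, and is therefore locally solvable. This is shown to fail in step three, for an explicit second order operator in five variables. The stratified groups of step three on which it fails are completely determined. A necessary condition for failure is proved for arbitrary graded groups.

## 1. INTRODUCTION

A differential operator $P$ is *locally solvable* at a point if, on some fixed neighborhood of that point, $Pu=f$ has a distribution solution for each test function $f$. It is *hypoelliptic* if $u$ is smooth wherever $Pu$ is smooth. Hypoellipticity of $P$ implies local solvability of $P^*$. It need not imply local solvability of $P$: Kannai [18] found a hypoelliptic operator that is nonsolvable along a hyperplane on which its principal part vanishes.

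One may ask whether this can happen for the invariant operators that serve as models in subelliptic theory. Let $G$ be a simply connected Lie group with graded Lie algebra $\mathfrak g=\bigoplus_{j\ge1}\mathfrak g_j$ and dilations $\delta_r$. A *Rockland operator* is a scalar left invariant differential operator $P$, homogeneous of positive degree, such that $\pi(P)$ is injective on smooth vectors for every nontrivial irreducible unitary representation $\pi$. By the theorem of Helffer and Nourrigat [16], conjectured by Rockland [20], this injectivity is equivalent to hypoellipticity. Is every Rockland operator locally solvable? Equivalently (Lemma 2.1), is its adjoint again a Rockland operator?

Miller [19], extending a result of Helffer and Nourrigat, proved that the answer is yes on all groups of step two. Beyond step two, the conditions on $P$ and on $P^*$ are imposed separately. Biagi and Bramanti [2] remark that they are independent in general, but give no example or reference, and I have found none in the literature. The question is one about scalar operators. For square systems, $\bar\partial_b+\bar\partial_b^*$ acting on $(0,1)$-forms on the five dimensional Heisenberg group is a familiar counterexample.

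This paper answers the question in the negative and describes how the answer depends on the group. In $\mathbf R^5$ with coordinates $(x,y,z,w,t)$ let

$$X=\partial_x,\qquad Y=\partial_y+x\partial_z+\tfrac12x^2\partial_t,\qquad W=\partial_w+y\partial_t .$$

With $B=[X,Y]$ and $T=\partial_t$, the only other nonzero brackets are $[X,B]=[Y,W]=T$. Thus $X,Y,B,W,T$ are the left invariant fields of a graded group, with degrees $1,1,2,2,3$.

**Theorem 1.1.** *Suppose that $\alpha\in\mathbf R$ is not an odd integer, and let*
$$L_\alpha=X^2+Y^2+i\alpha[X,Y]-W. \tag{1.1}$$
- *$L_\alpha$ is a Rockland operator, and so is hypoelliptic.*
- *If $|\alpha|<1$, then $L_\alpha$ is locally solvable at every point.*
- *If $|\alpha|>1$, then $L_\alpha$ is locally solvable at **no** point, and $L_\alpha^*$ is not hypoelliptic.*

This group is not stratified, that is, not generated by $\mathfrak g_1$. For stratified groups there is a complete answer in step three. Call $G$ *exceptional* if it carries a Rockland operator that is not locally solvable.

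**Theorem 1.2.** *A stratified group of step three is exceptional if and only if both of the following hold.*
- *For every nonzero $\ell\in\mathfrak g_3^*$, the pairing $\ell([\cdot,\cdot])\colon\mathfrak g_1\times\mathfrak g_2\to\mathbf R$ is nondegenerate in both variables.*
- *The dimension of $\mathfrak g_1$ is even.*

For example, for $n\ge3$ the relations

$$[X_j,X_{j+1}]=W_j,\qquad [X_j,W_j]=T\qquad (j\in\mathbf Z/n\mathbf Z) \tag{1.2}$$

define a stratified group of dimension $2n+1$, which is exceptional exactly when $n$ is even. The necessity of the two conditions is a special case of the next result.

**Theorem 1.3.** *If a graded group is exceptional, then there is an $s$ with $\mathfrak g_s\ne0$ and with the following properties.*
- *For every nonzero $\ell\in\mathfrak g_s^*$, the form $\ell([\cdot,\cdot])$ is nondegenerate on $\mathfrak g_{<s}$.*
- *The algebra $\mathfrak g/\mathfrak g_{\ge s}$ is nonabelian, and its dimension is divisible by $4$.*
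- *The ideal generated by $\mathfrak g_s$ is $\mathfrak g_{\ge s}$.*

**Corollary 1.4.** *The least dimension of an exceptional group is $5$, and that of an exceptional stratified group is $9$. No group of step two is exceptional. Neither is any free nilpotent group with its standard grading, nor any direct product of two nontrivial graded groups.*

No converse to Theorem 1.3 is claimed beyond Theorem 1.2.

The mechanism is easiest to see in (1.1). Modulo the center, $L_\alpha$ is the heat operator of a Folland–Stein operator [14], whose spectrum contains both signs when $|\alpha|>1$. In the two representations with $T=\pm i$, the modes of the wrong sign cross zero and produce a Fredholm index. On the three dimensional Heisenberg group the corresponding two indices are opposite, so injectivity in both representations forces them to vanish. When the coadjoint orbits have dimension divisible by $4$ the indices are equal, and both can be negative.

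The same congruence is known in operator algebras. Beltiţă and Beltiţă [1] show that the $C^*$-algebra of an exponential group of dimension $4k+2$ with an open coadjoint orbit is not stably finite. Such stable statements cannot decide the scalar question, since they apply equally to the extension of the five dimensional Heisenberg group by its dilations.

## 2. SOLVABILITY AND THE COKERNEL PROJECTION

Let $\mathcal U$ be the complex enveloping algebra of $\mathfrak g$, and $\mathcal U_m$ its homogeneous part of degree $m$. For $\ell\in\mathfrak g^*$, let $\pi_\ell$ be the representation attached to the coadjoint orbit $G\ell$. These orbits are closed [7]. Dilations act on $\mathfrak g^*$ by transposition. The compact operators on a Hilbert space are denoted by $\mathcal K$.

The following known facts will be used. Let $R$ be a positive Rockland operator of degree $\mu$, and let $\pi$ be a nontrivial irreducible representation.

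**(A)** The operator $\pi(R)$ is essentially selfadjoint on smooth vectors, and has compact resolvent and strictly positive spectrum. The smooth vectors are those lying in the domains of all its powers. The heat kernel of $R$ is a Schwartz function. See [10] and [13, Chapter 4].

**(B)** An operator *of type $0$* is a left invariant convolution operator that commutes with dilations and whose kernel is smooth away from the identity. These operators form a $*$-algebra of bounded operators on $L^2(G)$. They preserve the dense subspace $\mathcal S_0$ of Schwartz functions all of whose moments vanish. They include $R^{-a}QR^{-b}$ whenever $Q\in\mathcal U_m$, $a,b\ge0$ and $a+b=m/\mu$. See [6], [12].

**(C)** Let $\mathcal A$ be the norm closure of the algebra in (B). Each $\pi$ defines an irreducible representation of $\mathcal A$, which sends $R^{-a}QR^{-b}$ to $\pi(R)^{-a}\pi(Q)\pi(R)^{-b}$. This gives a homeomorphism from $(\widehat G\setminus\{1\})/\mathbf R^+$ onto the spectrum of $\mathcal A$ [11], [12]. Moreover $\widehat G$ is homeomorphic to $\mathfrak g^*/G$ [3].

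Fix a Rockland operator $P$. Then $R=P^*P$ is a positive Rockland operator. Define

$$V=PR^{-1/2},\qquad e=1-VV^*,\qquad \Sigma=\{\ell\ne0:\ \pi_\ell(e)\ne0\}.$$

Here $V$ is an isometry and $e$ is a projection, both of type $0$. On smooth vectors,

$$\pi(e)=1-\pi(P)\pi(R)^{-1}\pi(P^*). \tag{2.1}$$

Hence $\ell\notin\Sigma$ if and only if $\pi_\ell(P^*)$ is injective on smooth vectors, and if and only if $\pi_\ell(P)$ is surjective on them. In particular, if $\mathfrak i$ is a proper graded ideal, then the image of $P$ is a Rockland operator for $\mathfrak g/\mathfrak i$, and the corresponding set is $\Sigma\cap\mathfrak i^\perp$.

**Lemma 2.1.** *If $\Sigma$ is empty, then $P^*$ is hypoelliptic and $P$ is everywhere locally solvable. Otherwise $P^*$ is not hypoelliptic and $P$ is nowhere locally solvable.*

*Proof.* By [16], only the last assertion needs proof. It is an instance of the criterion of Corwin and Rothschild [8]. Since $e\ne0$, there is $\varphi\in\mathcal S_0$ with $g=e\varphi\neq0$. Then $g$ is a Schwartz function and $P^*g=0$.

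Local solvability at the identity would imply Hörmander's inequality [17],

$$|\langle f,v\rangle|\le C\|f\|_{C^k}\|P^*v\|_{C^k},$$

for some $C,k$ and all test functions $f,v$ supported near the identity. Choose a test function $f_0$ with $\langle f_0,g\rangle\ne0$, and a cutoff $\chi$ with small support, equal to $1$ near the identity. Take $f=f_0\circ\delta_r$ and $v=\chi\cdot(g\circ\delta_r)$. For large $r$ the left side is a nonzero constant times a fixed power of $r$. The right side is $O(r^{-N})$ for every $N$, a contradiction. Left translation gives the same conclusion at every point. □

**Lemma 2.2.** *The set $\Sigma$ is open, and it has a compact subset $C$ such that $\Sigma=\bigcup_{r>0}\delta_r(GC)$.*

*Proof.* The image of $\Sigma$ in the spectrum of $\mathcal A$ is $\{\|\pi(e)\|>0\}=\{\|\pi(e)\|\ge1\}$. This set is open and quasicompact [9, §3.3]. By (C), the map from $\mathfrak g^*\setminus0$ to the spectrum is continuous and open. Cover $\Sigma$ by open balls whose closures lie in $\Sigma$, and select finitely many whose images cover the image of $\Sigma$. □

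## 3. NONSOLVABILITY IN DIMENSION FIVE

This section proves Theorem 1.1. In a representation with $T=0$, the elements $B,W$ act as scalars $ib,ic$. If $b=0$, the representation is a character, and $\pi(L_\alpha)=-\xi_1^2-\xi_2^2-ic$ vanishes only for the trivial one. If $b\ne0$, then $\pi(L_\alpha)$ is diagonal in a Hermite basis, with eigenvalues

$$-(2k+1)|b|-\alpha b-ic,\qquad k=0,1,2,\dots$$

None of these is zero.

Up to dilation there are two further representations. They act on $L^2(\mathbf R^2)$ by

$$X=\partial_x,\quad Y=\pm i(\eta+\tfrac12x^2),\quad B=\pm ix,\quad W=-\partial_\eta,\quad T=\pm i,$$

and their smooth vectors are the Schwartz functions. Put $\beta=|\alpha|$. After replacing $x$ by $-x$ if necessary, $-\pi(L_\alpha)$ becomes in both cases

$$M=-\partial_\eta-\partial_x^2+\Omega,\qquad \Omega(x,\eta)=(\eta+\tfrac12x^2)^2-\beta x .$$

**Lemma 3.1.** *If $v\in\mathcal S(\mathbf R^2)$ is real and $Mv\ge0$, then $v\ge0$.*

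*Proof.* Let $v_-=\max(-v,0)$ and $E(\eta)=\int v_-^2\,dx$. Then

$$\tfrac12E'=\int\big(|\partial_xv_-|^2+\Omega v_-^2+v_-Mv\big)\,dx\ \ge\ \big(\inf_x\Omega\big)E .$$

For large $\eta$ we have $\Omega\ge0$, so $E$ is nondecreasing there. Since $E\to0$ as $\eta\to+\infty$, it vanishes for large $\eta$. The function $\inf_x\Omega$ is locally bounded below, so Gronwall's inequality gives $E\equiv0$. □

As $M$ has real coefficients, it is therefore injective on $\mathcal S$. Thus $L_\alpha$ is a Rockland operator.

**Lemma 3.2.** *If $\beta>1$, there is a bounded continuous $\psi\ge0$, not identically zero, with $M^*\psi\le0$ in the sense of distributions.*

*Proof.* For $\eta<0$ put $a=(-2\eta)^{1/2}$ and $\zeta=a^{1/2}(x-a)$. For bounded $\zeta$, as $a\to\infty$,

$$\partial_x^2=a\,\partial_\zeta^2,\qquad \Omega=a(\zeta^2-\beta)+O(a^{-1/2}),\qquad \partial_\eta\zeta=O(a^{-1/2}).$$

Fix $\varepsilon$ with $0<\varepsilon\beta<(\beta-1)e^{-\beta/2}$, and let $\psi_0=e^{-\zeta^2/2}-\varepsilon$. Where $\psi_0\ge0$, the variable $\zeta$ is bounded and

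$$M^*\psi_0=a\big[(1-\beta)e^{-\zeta^2/2}+\varepsilon(\beta-\zeta^2)\big]+O(a^{-1/2}).$$

The bracket is strictly negative, as one sees by treating $\zeta^2\le\beta$ and $\zeta^2\ge\beta$ separately. Hence there is $\eta_1<0$ such that $M^*\psi_0\le0$ wherever $\psi_0\ge0$ and $\eta<\eta_1$.

The corners of $\max(\psi_0,0)$ contribute a nonpositive measure under $-\partial_x^2$. So $M^*\max(\psi_0,0)\le0$ for $\eta<\eta_1$. Let $\chi(\eta)$ be smooth and nonincreasing, equal to $1$ near $-\infty$ and to $0$ for $\eta\ge\eta_1-1$. Since $\chi'\le0$, the function $\psi=\chi\max(\psi_0,0)$ has the required properties. □

Suppose that $\beta>1$ and that $Mv=f$, where $f=e^{-x^2-\eta^2}$ and $v\in\mathcal S$. We may take $v$ real. Then $v\ge0$ by Lemma 3.1, and

$$0<\langle f,\psi\rangle=\langle v,M^*\psi\rangle\le0 .$$

Thus $M$ is not surjective on $\mathcal S$, so $\Sigma\ne\emptyset$. Lemma 2.1 gives the third conclusion.

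If $\beta<1$, then in any representation

$$-\operatorname{Re}\langle\pi(L_\alpha^*)u,u\rangle\ge(1-\beta)\big(\|\pi(X)u\|^2+\|\pi(Y)u\|^2\big).$$

A smooth null vector is therefore annihilated by $X$ and $Y$, then by $W$, and hence by all of $\mathfrak g$. So $\Sigma=\emptyset$, which gives the second conclusion. □

## 4. NECESSARY CONDITIONS

This section proves Theorem 1.3. The compactness in Lemma 2.2 enters through the following observation.

**Lemma 4.1.** *Suppose that $\Sigma\ne\emptyset$, that $T\in\mathfrak g_s$ is central, and that $\ell(T)\ne0$ for all $\ell\in\Sigma$. Let $f$ be a nonzero $G$-invariant polynomial on $\mathfrak g^*$ satisfying $f(r\ell)=r^kf(\ell)$ and $f(\delta_r\ell)=r^wf(\ell)$. Then $w=ks$.*

*Proof.* Let $\Sigma_1=\{\ell\in\Sigma:|\ell(T)|=1\}$. By Lemma 2.2, $\Sigma_1=GC_1$ for some compact set $C_1$. The maps $\kappa_r=r^{-s}\delta_r$ preserve $\ell(T)$ and carry orbits to orbits.

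For $\ell\in\Sigma_1$, the set $\{r>0:\kappa_r\ell\in\Sigma_1\}$ is open. It is also closed. Indeed, let $r_j$ belong to it and tend to $r>0$, and choose $m_j\in C_1\cap\kappa_{r_j}(G\ell)$. A subsequence converges to some $m\in C_1$. Since $G\ell$ is closed, $\kappa_r^{-1}m\in G\ell$, so $\kappa_r\ell\in Gm\subset\Sigma_1$.

Thus $\Sigma_1$ is invariant under every $\kappa_r$. Now $f$ is bounded on $\Sigma_1$, and it does not vanish identically there because $\Sigma$ is open. As $f\circ\kappa_r=r^{w-ks}f$, it follows that $w=ks$. □

Suppose now that $\Sigma\ne\emptyset$. Call a graded quotient $\mathfrak g/\mathfrak i$ *bad* if $\Sigma\cap\mathfrak i^\perp\ne\emptyset$.

**Lemma 4.2.** *Let $\mathfrak q$ be a bad quotient of least dimension, and let $s$ be its top degree. Then $\mathfrak q_s$ is a line $\mathbf RT$, and the $T$-component of the bracket is a nondegenerate form on $\mathfrak q_{<s}$. The algebra $\mathfrak q/\mathbf RT$ is nonabelian, and has dimension $2d$ with $d$ even.*

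*Proof.* We work on $\mathfrak q$ throughout. Each nonzero element of $\mathfrak q_s$ spans a graded ideal, so by minimality no $\ell\in\Sigma$ annihilates it. Hence $\mathfrak q_s=\mathbf RT$, and Lemma 4.1 applies.

Every invariant polynomial is a sum of invariant polynomials that are homogeneous in both senses. The only monomial with $w=ks$ is $T^k$. So every invariant polynomial is a polynomial in $T$. For a nilpotent group, the transcendence degree of the ring of invariants is the codimension of a generic orbit [7]. A generic orbit is therefore open and closed in a hyperplane $\ell(T)=\tau$. By scaling, each such hyperplane with $\tau\ne0$ is a single orbit. This proves nondegeneracy.

Write $\pi_\tau$ for the corresponding representation and $2d$ for the dimension of the orbit. Then $d>0$, because an isometry of a one dimensional space is unitary.

Let $m$ be the degree of $P$. The operators

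$$R_1=(P^*P)^s+(-T^2)^m,\qquad R_2=(PP^*)^s+(-T^2)^m$$

are both positive Rockland operators, since $\pi(P^*)$ is injective when $\pi(T)=0$. Their heat kernels are Schwartz functions. Kirillov's character formula [7], applied to the orbits $\ell(T)=\tau$, gives

$$\operatorname{Tr}e^{-\pi_\tau(R_2)}-\operatorname{Tr}e^{-\pi_\tau(R_1)}=|\tau|^{-d}h(\tau).$$

Here $h$ is a constant times the Fourier transform of the difference of the two kernels, restricted to the center. In particular $h$ is smooth on all of $\mathbf R$.

The nonzero eigenvalues of $\pi_\tau(P^*P)$ and $\pi_\tau(PP^*)$ agree, with multiplicities. Hence the left side equals $n_\pm e^{-\tau^{2m}}$, where $n_\pm$ is the rank of $\pi_\tau(e)$ for $\pm\tau>0$. The function equal to $n_\pm|\tau|^d$ for $\pm\tau>0$ is therefore smooth at $0$, which means that $n_-=(-1)^dn_+$. The numbers $n_\pm$ are nonnegative and not both zero, so $d$ is even.

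Finally, let $J\subset\mathcal A$ be the closed ideal generated by $T(P^*P)^{-s/(2m)}$. Then $\pi_\tau(J)\subset\mathcal K$ by (A). If $\mathfrak q/\mathbf RT$ were abelian, (C) would give $\mathcal A/J=C(S^{2d-1})$. This sphere is simply connected, so the image of $V$ would be an exponential. Then the isometries $\pi_\tau(V)$ would have index zero and be unitary, contrary to $\Sigma\ne\emptyset$. □

Nondegeneracy implies that the center of $\mathfrak q$ is $\mathbf RT$, and that the degrees of a homogeneous basis of $\mathfrak q/\mathbf RT$ add up to $ds$. Fix one such $\mathfrak q=\mathfrak g/\mathfrak i$.

**Lemma 4.3.** *No graded quotient $\mathfrak g'$ of $\mathfrak g$ has nonzero central elements $T$ of degree $s$ and $Z$ of degree $s'\ne s$ such that $\mathfrak g'/\mathbf RZ=\mathfrak q$.*

*Proof.* If $\mathfrak g'/\mathbf RT$ were bad, it would have least dimension, and $Z$ would span its center. The degrees in $\mathfrak g'/(\mathbf RT+\mathbf RZ)$ would then add up both to $ds'$ and to $ds$. So it is not bad, and Lemma 4.1 applies to $\mathfrak g'$ and $T$. The polynomial $f(\ell)=\ell(Z)$ contradicts that lemma. □

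*Proof of Theorem 1.3.* Suppose that $\mathfrak i$ has a nonzero component of degree less than $s$, and let $s'$ be the least such degree. Replacing $\mathfrak i_{s'}$ by a hyperplane in it gives an ideal whose quotient contradicts Lemma 4.3. Hence $\mathfrak q/\mathbf RT=\mathfrak g/\mathfrak g_{\ge s}$, and the second conclusion follows from Lemma 4.2.

Let $\mathfrak j$ be the ideal generated by $\mathfrak g_s$. If $\mathfrak j\ne\mathfrak g_{\ge s}$, let $s'>s$ be the least degree in which they differ. Replace $\mathfrak i_{s'}=\mathfrak g_{s'}$ by a hyperplane containing $\mathfrak j_{s'}$. Since $\mathfrak g_k\subset\mathfrak j$ for $s\le k<s'$, the result is an ideal, and the components of degrees $s$ and $s'$ of its quotient are central. This again contradicts Lemma 4.3, and proves the third conclusion.

For the first, pass to $\mathfrak g/\mathfrak g_{>s}$ and let $\ell\in\Sigma$. The quotient by the kernel of $\ell|_{\mathfrak g_s}$ is bad and has dimension at most $2d+1$. By minimality and Lemma 4.2, $\ell|_{\mathfrak g_s}$ is nonzero and its form on $\mathfrak g_{<s}$ is nondegenerate. By Lemma 2.2, the directions of these restrictions form a nonempty, open and compact subset of the sphere of $\mathfrak g_s^*$. If $\dim\mathfrak g_s\ge2$, this subset is the whole sphere. If $\dim\mathfrak g_s=1$, there is nothing more to prove. □

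## 5. THE CASE OF STEP THREE

For an exceptional stratified group of step three, the second conclusion of Theorem 1.3 forces $s=3$. The conditions of Theorem 1.2 follow.

Conversely, assume those conditions. Then $\mathfrak g_1$ and $\mathfrak g_2$ have the same even dimension $n$. Fix bases $X_j$ of $\mathfrak g_1$ and $W_j$ of $\mathfrak g_2$, declare them orthonormal, and put $\Delta=-\sum X_j^2$. Let $p=\dim\mathfrak g_3$, and let $S$ be the unit sphere of a Euclidean norm on $\mathfrak g_3^*$.

We first construct a matrix of nonzero index. We then replace it by a scalar differential operator, and finally remove the kernel.

Up to dilation, the irreducible representations that are nontrivial on $\mathfrak g_3$ are the $\pi_\ell$ with $\ell\in S$. They act on $L^2(\mathfrak g_1)=L^2(\mathbf R^n)$ by

$$\pi_\ell(X_j)=\partial_j+\tfrac i3\ell([x,[x,X_j]]),\qquad \pi_\ell(W_j)=it_j,\qquad \pi_\ell(T)=i\ell(T)\quad(T\in\mathfrak g_3), \tag{5.1}$$

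where $t_j=\ell([x,W_j])$. The linear map $x\mapsto t$ is invertible. The sign of its determinant does not depend on $\ell$, because $n$ is even and $S/\{\pm1\}$ is connected.

Write $H=H_\ell=\pi_\ell(\Delta)$. By (B) and (C), the operators $t_jH^{-1}$ and $H^{-3/2}$ are bounded uniformly in $\ell$. Operator monotonicity of the square root then gives

$$1+|x|\le CH_\ell\qquad(\ell\in S). \tag{5.2}$$

Let $J\subset\mathcal A$ be the closed ideal generated by the elements $T\Delta^{-3/2}$, $T\in\mathfrak g_3$, and let $\mathcal B=\mathcal A/J$. Since $\pi_\ell(J)\subset\mathcal K$, each invertible matrix $b$ over $\mathcal B$ has a Fredholm index $\operatorname{ind}_\ell b$ in $\pi_\ell$. This index depends only on the class of $b$ in $K_1(\mathcal B)$.

The irreducible representations of $\mathcal B$ come from the nontrivial irreducible representations $\sigma$ of $G$ that vanish on $\mathfrak g_3$. In these, $\sigma(W_j)=i\tau_j$ is a scalar. The elements $\xi_j=-i\Delta^{-1/2}W_j\Delta^{-1/2}$ are selfadjoint and commute in $\mathcal B$, and $\sigma(\xi)=\tau\,\sigma(\Delta)^{-1}$.

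### A matrix of nonzero index

We use a Dirac operator with a potential, of the kind introduced by Callias [4]. Let $\nu=2^{n/2-1}$, and choose $\nu\times\nu$ matrices with $\gamma_j^*\gamma_k+\gamma_k^*\gamma_j=2\delta_{jk}$. Put $\gamma(\tau)=\sum\tau_j\gamma_j$ and $D=\sum\gamma_jX_j$. For a continuous map $q\colon S^{n-1}\to U(\nu)$, extended to be homogeneous of degree zero, define

$$k_q=\begin{pmatrix}|\xi|^{1/2}q(\xi)&D^*\Delta^{-1/2}\\ -D\Delta^{-1/2}&|\xi|^{1/2}q(\xi)^*\end{pmatrix}.$$

Here $D$ acts on the first factor of $\mathbf C^\nu\otimes\mathbf C^\nu$ and $q$ on the second.

**Lemma 5.1.** *The matrix $k_q$ is invertible over $\mathcal B$. Moreover $\operatorname{ind}_\ell k_1=0$ and $\operatorname{ind}_\ell k_\gamma=\epsilon$, where $\epsilon=\pm1$ is independent of $\ell$.*

*Proof.* Write $\sigma(k_q)=N\sigma(\Delta)^{-1/2}$. On smooth vectors,

$$N^*N=NN^*=|\tau|+\operatorname{diag}\big(\sigma(D^*D),\sigma(DD^*)\big).$$

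This operator is at least $|\tau|$, and it differs from $\sigma(\Delta)$ by a constant matrix of size $O(|\tau|)$. It is therefore essentially selfadjoint and at least $c\,\sigma(\Delta)$. Thus every $\sigma(k_q)$ is bounded below and has dense range, so $k_q$ is invertible.

Next we identify $\pi_\ell(k_q)$ modulo $\mathcal K$. If $f$ is one of the functions below, it has bounded first and second derivatives, so $[H,f]H^{-1/2}$ is bounded. The formula

$$[H^{-1/2},f]=-\frac1\pi\int_0^\infty\lambda^{-1/2}(H+\lambda)^{-1}[H,f](H+\lambda)^{-1}\,d\lambda$$

then shows that $H^{1/2}[H^{-1/2},f]$ is compact. Put

$$\rho=(1+|t|^2)^{1/4},\qquad \phi_j=t_j/\rho^2,\qquad \Gamma=\rho H^{-1/2}.$$

The operator $\Gamma$ is bounded by (5.2). Taking $f=\rho^{1/2}$ and $f=\phi_j$ shows that, modulo $\mathcal K$, it is nonnegative and commutes with each $\phi_j$. Also $\Gamma^*\phi_j\Gamma=\pi_\ell(\xi_j)$, and $\Gamma^*(1-|\phi|^2)\Gamma$ is compact. Modulo $\mathcal K$ we therefore have $\Gamma=|\xi|^{1/2}$ and $\phi_j\Gamma=\xi_j|\xi|^{-1/2}$.

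For $q=1$ and $q=\gamma$, it follows that $k_q$ is represented by $KH^{-1/2}$, where

$$K=\begin{pmatrix}\Phi&D^*\\-D&\Phi^*\end{pmatrix},\qquad \Phi=\rho\ \text{ and }\ \Phi=\gamma(t)/\rho\ \text{ respectively},$$

and $D$ now stands for $\pi_\ell(D)$. For test functions $u,v$,

$$\|K(u,v)\|^2=\|\Phi u\|^2+\|\Phi^*v\|^2+\|Du\|^2+\|D^*v\|^2+2\operatorname{Re}\langle[D,\Phi]u,v\rangle, \tag{5.3}$$

and $[D,\Phi]$ is bounded. There is a similar identity for $K^*$. Since $D^*D$ and $DD^*$ equal $H+O(|t|)$, the closure of $K$ has the same domain as $H^{1/2}$. Hence $\operatorname{ind}_\ell k_q=\operatorname{ind}K$.

The operator $\widetilde K=\left(\begin{smallmatrix}0&K^*\\K&0\end{smallmatrix}\right)$ is a symmetric first order elliptic system with constant principal part. It is therefore essentially selfadjoint on test functions [5]. When $\Phi=\rho$, both $K$ and $K^*$ have real part at least $1$, so the index is zero.

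When $\Phi=\gamma(t)/\rho$, make three successive deformations. First scale the quadratic terms in (5.1) down to zero. Then move $\Phi$ linearly to $\gamma(t)$. Finally move $x\mapsto t$ through invertible maps to the identity or to a fixed reflection.

Along these deformations the resolvents $(\widetilde K\pm i)^{-1}$ are strongly continuous, since the test functions are a common core. By (5.3) and local elliptic estimates, they map the unit ball into a fixed compact set. A family of operators with this last property, whose adjoints are strongly continuous, is norm continuous. So the index is constant.

At the end, $\widetilde K=\sum_j(-ic_j\partial_j+c_{n+j}x_j)$, where $c_1,\dots,c_{2n}$ are anticommuting Hermitian involutions of size $2^n$. Its square is

$$\sum_j\big(-\partial_j^2+x_j^2-ic_jc_{n+j}\big).$$

The $n$ commuting involutions $ic_jc_{n+j}$ have one dimensional joint eigenspaces, one for each choice of signs. Thus $\ker\widetilde K$ is one dimensional and the index is $\pm1$. It depends only on the sign of the determinant of $x\mapsto t$. □

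### Reduction to a scalar operator

The index will now be concentrated on a small open set of representations. Localization of this kind is used in index theory by Goffeng and Kuzmin [15], following Baum and van Erp.

Choose a small open ball $O$ in the unit sphere of $\mathfrak g_2^*$ on which the eigenvalues of the skew form $\tau([\cdot,\cdot])$ on $\mathfrak g_1$ have constant multiplicities. Its rank $2h$ is positive, because $\mathfrak g$ is stratified. Choose an orthonormal frame of $\mathfrak g_1$, continuous on $O$, that puts the form in normal form.

The representations with parameter $\tau\in O$ are the $\sigma_{\tau,\eta}$, $\eta\in\mathbf R^{n-2h}$, on $L^2(\mathbf R^h)$. The frame acts by $\mu_j^{1/2}\partial_{y_j}$, $i\mu_j^{1/2}y_j$ and $i\eta_k$, with $\mu_j(\tau)>0$. Thus

$$\sigma_{\tau,\eta}(\Delta)=\sum_j\mu_j(-\partial_{y_j}^2+y_j^2)+|\eta|^2 .$$

Let $\mathcal I=C_0(O\times\mathbf R^{n-2h},\mathcal K)$. Regard its elements as operator fields on the spectrum of $\mathcal B$ that vanish at all other points. Call a field *even* if it is invariant under $(\eta,y)\mapsto(-\eta,-y)$. Let $\mathcal C$ be the closure in $\mathcal B$ of the increasing union of the spaces $\mathcal U_{2k}\Delta^{-k}$, $k\ge0$.

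**Lemma 5.2.** *$\mathcal I$ is contained in $\mathcal B$, and its even elements belong to $\mathcal C$.*

*Proof.* Since $\mathfrak g_2$ is central modulo $\mathfrak g_3$, the space $\mathcal C$ is stable under right multiplication by each $\xi_j$, and hence by continuous functions of $\xi$.

Let $Q\in\mathcal U_m$ and $\psi\in C_c(O\times\mathbf R^+)$. The field $\sigma(Q)\psi(\tau,\sigma(\Delta))$ equals $Q\Delta^{-m/2}f(\xi)$, where $f(\tau/\lambda)=\lambda^{m/2}\psi(\tau,\lambda)$. So it lies in $\mathcal B$, and in $\mathcal C$ when $m$ is even. Continuous functions of $\tau$ can be absorbed into $\psi$. We may therefore replace $\sigma(Q)$ by any polynomial in $\eta,y,\partial_y$, and even polynomials give elements of $\mathcal C$.

For fixed $\psi$, the field $\psi(\tau,\sigma(\Delta))$ vanishes for large $\eta$. Its range lies in the span of a fixed finite set of Hermite functions. On that span, each matrix unit of the Hermite basis agrees with a polynomial in $y,\partial_y$ of the same parity. Polynomial approximation in $\eta$ now shows that $a\,\psi(\tau,\sigma(\Delta))$ lies in $\mathcal B$ for every $a\in\mathcal I$, and in $\mathcal C$ for even $a$. Finally, these fields converge to $a$ as $\psi$ increases to $1$. □

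**Lemma 5.3.** *There are $k$ and $P_0\in\mathcal U_{2k}$ such that $P_0\Delta^{-k}$ is invertible in $\mathcal B$ and has index $-2p$ in every $\pi_\ell$, $\ell\in S$.*

*Proof.* Deform $\gamma\colon S^{n-1}\to U(\nu)$ to a map $q$ that equals $1$ outside a compact subset of $O$. By Lemma 5.1, $b=k_qk_1^{-1}$ has index $\epsilon$. The entries of $k_q-k_1$ lie in $\mathcal I$, and $\sigma_{\tau,\eta}(k_1^{-1})$ is bounded and norm continuous in $(\tau,\eta)$. Hence the entries of $b-1$ lie in $\mathcal I$, and $b$ defines a class in

$$K_1(\mathcal I)=K^1(O\times\mathbf R^{n-2h}).$$

The space $O\times\mathbf R^{n-2h}$ is homeomorphic to a Euclidean space. So this class is represented by a unitary matrix function equal to $1$ outside any prescribed small ball. If $n>2h$, choose that ball disjoint from its image under $\eta\mapsto-\eta$.

Because $h\ge1$, we can let this matrix act on the span of finitely many even Hermite functions, and extend it by the identity. This gives a unitary $u\in1+\mathcal I$ of index $\epsilon$. The unitary

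$$v(\tau,\eta)=u(\tau,\eta)\,u(\tau,-\eta)$$

is even. Its index is $2\epsilon$, since $n-2h$ is even and $\eta\mapsto-\eta$ is therefore a rotation. By Lemma 5.2, $v^{-\epsilon p}$ lies in $\mathcal C$. Any sufficiently close approximation $P_0\Delta^{-k}$ to it has the stated properties. □

### Removal of the kernel

Let $\Theta f(x)=f(-x)$. Call a family $(F_\ell)_{\ell\in S}$ *symmetric* if $F_{-\ell}=\Theta F_\ell\Theta$. By (5.1), elements of $\mathcal U$ of even degree give symmetric families.

For $a\in\mathcal A$, the families $\pi_\ell(a)$ and $\pi_\ell(a)^*$ are strongly continuous in $\ell$. Indeed, this holds for integrable convolution kernels in place of $a$. Operators of type $0$ preserve $\mathcal S_0$, which acts nondegenerately in each $\pi_\ell$, and the assertion follows.

By (5.2) and local elliptic estimates, the operators $H_\ell^{-3/2}$ map the unit ball into a fixed compact set. They are therefore norm continuous in $\ell$. Consequently $\pi_\ell(a)$ belongs to $C(S,\mathcal K)$ whenever $a\in J$.

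**Lemma 5.4.** *Every symmetric element of $C(S,\mathcal K)$ is a uniform limit of families $\pi_\ell(Q\Delta^{-l})$ with $Q\in\mathfrak g_3\,\mathcal U\cap\mathcal U_{2l}$.*

*Proof.* The closure of these families is a linear space, stable under right multiplication by $\ell(T)\ell(T')H_\ell^{-3}$ for $T,T'\in\mathfrak g_3$. By the Stone–Weierstrass theorem, it contains $\pi_\ell(Q)\psi(\ell,H_\ell)$ for every such $Q$ and every $\psi\in C_c(S\times\mathbf R^+)$ that is even in $\ell$. By a partition of unity on $S/\{\pm1\}$, it suffices to show that these operators span a dense subspace of $\mathcal K$ for each fixed $\ell$.

Choose $T$ with $\ell(T)=1$. Any homogeneous element of $\mathcal U$ becomes an admissible $Q$ after multiplication by $T$ or $T^2$. So the span contains $AE$ for every differential operator $A$ with polynomial coefficients and every eigenprojection $E$ of $H$.

Suppose that a trace class operator $Z$ annihilates this span. Let $\varphi_i$ be an orthonormal basis of an eigenspace of $H$, with eigenvalue $\lambda$, and put $v_i=Z^*\varphi_i$. Then

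$$\int x^\beta\sum_i\overline{v_i}\,\partial^\alpha\varphi_i\,dx=0\qquad\text{for all multi-indices }\alpha,\beta. \tag{5.4}$$

The $\varphi_i$ are Schwartz functions, and are real analytic by ellipticity. For $f=\min(|x|,j)$, Agmon's identity gives

$$\|H^{1/2}e^f\varphi_i\|^2\le(\lambda+1)\|e^f\varphi_i\|^2 .$$

Combining this with (5.2) and letting $j\to\infty$ shows that $e^{|x|}\varphi_i\in L^2$. By interpolation, all derivatives of $\varphi_i$ decay exponentially.

The sum in (5.4) thus has a real analytic Fourier transform that vanishes to infinite order at $0$. So the sum is zero almost everywhere. For almost every $x$, the analytic function $\sum_i\overline{v_i(x)}\,\varphi_i(\cdot)$ therefore vanishes to infinite order at $x$. Hence every $v_i$ is zero. The eigenspace was arbitrary, so $Z=0$. □

*Proof of Theorem 1.2, concluded.* Let $F_\ell=\pi_\ell(P_0\Delta^{-k})$. In the $C^*$-algebra of families that are strongly continuous together with their adjoints, $F$ is invertible modulo the ideal $C(S,\mathcal K)$. Hence there is a finite rank projection $\Pi$, commuting with $\Theta$, such that $F^0=F(1-\Pi)$ is uniformly bounded below on the range of $1-\Pi$.

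The projection onto the cokernel of $F^0$ is

$$E=1-F^0\big((F^0)^*F^0+\Pi\big)^{-1}(F^0)^* .$$

It is symmetric. It vanishes modulo $C(S,\mathcal K)$, so it is norm continuous. Its rank is $\operatorname{rank}\Pi+2p$.

The ranges of $\Pi$ and $E$ thus define complex vector bundles over $S/\{\pm1\}$, which has dimension $p-1$. Their ranks differ by $2p$. By general position there is a continuous symmetric family of injections $j_\ell\colon\operatorname{Ran}\Pi\to\operatorname{Ran}E_\ell$.

The family $F^0+j\Pi$ is uniformly bounded below, and it differs from $F$ by a symmetric element of $C(S,\mathcal K)$. Lemma 5.4 therefore provides $Q\in\mathfrak g_3\,\mathcal U\cap\mathcal U_{2l}$ such that $F_\ell+\pi_\ell(Q\Delta^{-l})$ is injective for every $\ell\in S$. Set

$$P=P_0\Delta^l+Q\Delta^k .$$

Then each $\pi_\ell(P)$ is injective on smooth vectors. So is each $\sigma(P)=\sigma(P_0\Delta^{-k})\sigma(\Delta)^{k+l}$. Thus $P$ is a Rockland operator. Since $\pi_\ell(P\Delta^{-k-l})$ has index $-2p$, the range of $\pi_\ell(P)$ is not dense. By Lemma 2.1, $P$ is nowhere locally solvable. □

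*Proof of Corollary 1.4.* Let $G$ be exceptional, and let $s$ be as in Theorem 1.3. Then $\dim G\ge5$. Some nonzero commutator lies in $\mathfrak g_{<s}$, and by nondegeneracy it is not central. So the step is at least three.

If $G$ is stratified, then $s\ge3$ and $\dim\mathfrak g_{s-1}=\dim\mathfrak g_1\ge2$. The equality $\dim\mathfrak g_{<s}=4$ would force $s=3$ and $\dim\mathfrak g_1=\dim\mathfrak g_2=2$, which is impossible. Hence $\dim G\ge9$. The two bounds are attained by (1.1) and by (1.2) with $n=4$.

In the stratified case, nondegeneracy also gives $[X_1,\mathfrak g_{s-1}]=\mathfrak g_s$. This fails in a free nilpotent algebra for $s\ge3$, because $(\operatorname{ad}X_2)^{s-1}X_1$ does not belong to the left side.

Finally, suppose that $\mathfrak g=\mathfrak a\oplus\mathfrak b$ with $\mathfrak a_s\ne0$. The first conclusion of Theorem 1.3 gives $\mathfrak b_{<s}=0$ and then $\mathfrak b_s=0$. The third gives $\mathfrak b=0$. □
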